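\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,color}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{Z}_{\geq 0}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}

\begin{document}

\title[Matroids and their approximate ``parking functions'']{On $h$-vectors of arbitrary matroids and their approximate ``parking functions''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley conjectured in 1977 that the $h$-vector of a matroid counts, degree by degree, the monomials of a pure order ideal. Such order ideals of ``parking functions'' are known only for special families of matroids.

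We prove that the conjecture holds for \emph{every} matroid up to a factor that is polynomial in the rank and independent of the number of elements. The approximating order ideal has the conjectured degree and lives in the conjectured number of variables. It is a union of ``weighted simplices'', found by an entropy argument.

We deduce that no homogeneous inequality among the rank, the corank, and the logarithms of the type and of values of the $h$-polynomial can refute the conjecture. The exact conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

The $h$-vector $(h_0,\ldots,h_d)$ of a matroid appears as the Hilbert function of several graded algebras. Among them are the Artinian reductions of its Stanley--Reisner ring and, in the representable case, the quotient by the power ideal of the dual vector configuration~\cite{AP10}. These algebras are level, that is, their socle lies in a single degree. Stanley conjectured that a \emph{monomial} level algebra always achieves the same Hilbert function~\cite{Sta77}, \cite[Conjecture III.3.6]{Sta96}. Equivalently, $(h_0,\ldots,h_d)$ should be a \defn{pure $O$-sequence}: the sequence counting by degree the divisors of some set of monomials of degree $d$.

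Most progress has come from finding such monomials for one family at a time. For cographic matroids they are the $G$-parking functions~\cite{Mer01,PS04}. For cotransversal matroids they are the lattice points of a polymatroid~\cite{Oh13}; Sarmiento~\cite{Sar18} explained this by showing that the relevant power ideal is itself monomial, and asked for further instances of the conjecture. Other known cases include paving matroids~\cite{MNRV12}, positroids~\cite{HLO21}, matroids of corank two~\cite{DKK12}, of rank at most four~\cite{KS15} or with $h_d\leq5$~\cite{CKV14}, and matroids with a cycle system~\cite{CDMPY25} or a fibre system~\cite{Oh26}. Graphic matroids are not covered; see~\cite{Oh26} for a recent account.

For arbitrary matroids, the evidence consists of necessary conditions. The inequalities that Hibi~\cite{Hib89} and Hausel~\cite{Hau05} proved for pure $O$-sequences hold for matroids by work of Chari~\cite{Cha97} and Swartz~\cite{Swa03}, and matroid $h$-vectors are log-concave~\cite{ADH23,BST23}. However, a sequence can have all these properties, be the Hilbert function of a level algebra, and still differ from every pure $O$-sequence by a factor exponential in $d$ (Remark~\ref{rem:cyclic}).

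Our main result is that this never happens for a matroid. For every coloop-free matroid of rank $d$ and corank $r$, we construct a pure order ideal of degree $d$ in $r$ variables whose degree sequence $(h'_0,\ldots,h'_d)$ satisfies
\[
\frac{h_k}{4(d+1)^6}\;\leq\; h'_k\;\leq\;(d+1)^4\,h_k\qquad\text{for all }k
\]
(Theorem~\ref{thm:main}). The entries $h_k$ are unbounded for fixed $d$, and are exponential in $d$ already for direct sums of copies of one matroid. To our knowledge, this is the first theorem that produces a pure $O$-sequence close to the $h$-vector of an arbitrary matroid. We stress that it is an approximation. Stanley's conjecture says that both factors can be replaced by $1$, and we do not prove that.

The proof begins by expanding the $h$-polynomial along series classes. This writes it as a sum of shifted ``boxes'', and is the numerical counterpart of Chari's ear decomposition~\cite{Cha97}. The boxes need not fit together into an order ideal, and we do not try to make them fit. Instead we pick a box at random and keep only its average shape and the entropy of the choice. We then arrange as many boxes of the average shape as the entropy permits, in a compressed way. The compression is a weighted, continuous relative of Macaulay's~\cite{Mac27}. Log-concavity is used at the end, to pass from generating functions to their coefficients.

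Section~\ref{sec:matroids} recalls what we need about matroids, and Section~\ref{sec:simplices} introduces the order ideals that serve as building blocks. Section~\ref{sec:main} states and proves the main result. Section~\ref{sec:SR} draws consequences for power ideals and Stanley--Reisner theory.

\subsection*{Notation and conventions}
Matroids are finite; for their basic properties see~\cite{Oxl11}. We identify a monomial with its exponent vector. An \defn{order ideal} is a finite set $\cQ$ of monomials closed under division. It is \defn{pure of degree $d$} if all its maximal elements have degree $d$. We write $\cQ_k$ for its set of monomials of degree $k$, and $Z_\cQ(y):=\sum_k|\cQ_k|y^k$. For a positive integer $a$ we put $[a]_y:=1+y+\cdots+y^{a-1}$. Logarithms are natural, and $0\log0=0$.

\section{Matroids, their series classes and their $h$-vectors}
\label{sec:matroids}

Let $M$ be a matroid of rank $d$ with Tutte polynomial $T_M$. Its \defn{$h$-polynomial} is
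\[
Z_M(y):=\sum_{k=0}^d h_ky^k=y^d\,T_M(1/y,1).
\]
Deleting a loop or a coloop does not change $Z_M$, and for any other element $e$ we have $Z_M=Z_{M\setminus e}+yZ_{M/e}$. So there is no loss in assuming that $M$ is coloop-free, and then $h_0,\ldots,h_d$ are all positive. If $M$ is also loop-free, its corank equals $h_1$.

\begin{theorem}[\cite{ADH23,BST23}]
\label{thm:logconcave}
For every matroid, $h_k^2\geq h_{k-1}h_{k+1}$ for $0<k<d$.
\end{theorem}

We use this through the following observation. If $c_0,\ldots,c_e$ is a positive log-concave sequence with $e\leq d$, then for each $j$ there is $y>0$ such that
\begin{equation}
\label{eq:largest}
\sum_i c_iy^i\leq(d+1)\,c_jy^j.
\end{equation}
Indeed, the ratios $c_{i+1}/c_i$ are nonincreasing, so a suitable $y$ makes $c_jy^j$ the largest term. The observation also applies to products of polynomials $[a]_y$, since convolution preserves log-concavity of positive sequences.

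A \defn{series class} of a coloop-free matroid is a rank-one flat of its dual. A circuit that meets a series class contains it. Hence a series class is either independent or a circuit, and it has at most $d+1$ elements.

\begin{lemma}
\label{lem:series}
Let $M$ be coloop-free of corank $r$, and let $P$ be a series class of size $a$. Then $M\setminus P$ is coloop-free of corank $r-1$. If $P$ is a circuit, then $Z_M=[a]_yZ_{M\setminus P}$. If $P$ is independent, then $M/P$ is coloop-free of corank $r$, and
\[
Z_M=[a]_y\,Z_{M\setminus P}+y^aZ_{M/P},\qquad Z_{M/P}(y)\leq Z_M(y)\quad\text{for }y>0.
\]
\end{lemma}

\begin{proof}
The statements about coloops and coranks are clear in the dual matroid. For the identities, apply deletion--contraction to the elements of $P$ one at a time. Deleting any of them turns the remaining ones into coloops, which gives the terms $y^iZ_{M\setminus P}$ for $0\leq i<a$. The last element of $P$ has become a loop exactly when $P$ is a circuit. Otherwise contracting it gives the term $y^aZ_{M/P}$.

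For the inequality, recall that $h_k$ counts the bases with $k$ internally passive elements, for any linear order of the ground set~\cite[Section 7.3]{Bjo92}. Order the elements of $P$ first. In a basis $B\supseteq P$ every element of $P$ is then active, and every other element of $B$ has the same fundamental cocircuit as it has in the basis $B\setminus P$ of $M/P$. Thus $h_k(M/P)\leq h_k(M)$ for all $k$.
\end{proof}

\begin{definition}
A \defn{series tree} of a coloop-free matroid $M$ is a rooted tree whose nodes $v$ carry minors $M_v$, built as follows. The root carries $M$. If $M_v$ is empty, $v$ is a leaf. Otherwise we choose a series class $P_v$ of $M_v$ and put $a_v:=|P_v|$. The node $v$ then has a \defn{left child} carrying $M_v\setminus P_v$ and, if $P_v$ is independent, a \defn{right child} carrying $M_v/P_v$.
\end{definition}

For a leaf $\omega$, follow the path from the root to $\omega$. Let $f_\omega(y)$ be the product of the $[a_v]_y$ over the nodes where the path turns left. Let $K_\omega$ be the sum of the $a_v$ over the nodes where it turns right. By Lemma~\ref{lem:series} the path turns left exactly $r$ times, and the classes along it partition the $d+r$ elements of $M$. Therefore
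\begin{equation}
\label{eq:leaves}
Z_M(y)=\sum_\omega y^{K_\omega}f_\omega(y),\qquad K_\omega+\deg f_\omega=d.
\end{equation}

\begin{example}
For the cycle matroid of $K_4$, branch first on an edge and then on the opposite edge. The resulting tree has six leaves, and~\eqref{eq:leaves} reads
\[
1+3y+6y^2+6y^3=[4]_y+y[2]_y^2+y[2]_y^2+y^2[2]_y+y^3+y^3.
\]
\end{example}

\section{Weighted simplices and their order ideals}
\label{sec:simplices}

Fix positive integers $a_1,\ldots,a_{r-1}$ and nonnegative integers $K$, $\ell$ and $\rho\leq r-1$. For $u\in\NN^\rho$ write $a\cdot u:=\sum_{i\leq\rho}a_iu_i$, and let
\[
U:=\{u\in\NN^\rho\colon a\cdot u\leq K\}
\]
be the set of lattice points of the corresponding \defn{weighted simplex}.

\begin{definition}
\label{def:piece}
Let $\cQ(a,\rho,K,\ell)$ be the set of $(x_0,\ldots,x_{r-1})\in\NN^r$ such that $x_i<a_i$ for $i>\rho$, and such that $u:=(\lfloor x_i/a_i\rfloor)_{1\leq i\leq\rho}$ satisfies
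\[
u\in U\qquad\text{and}\qquad x_0+a\cdot u\leq K+\ell.
\]
\end{definition}

\begin{lemma}
\label{lem:piece}
The set $\cQ=\cQ(a,\rho,K,\ell)$ is a pure order ideal of degree $K+\ell+\sum_{i=1}^{r-1}(a_i-1)$, and
\[
Z_\cQ(y)=\prod_{i=1}^{r-1}[a_i]_y\cdot\sum_{u\in U}\bigl(y^{a\cdot u}+y^{a\cdot u+1}+\cdots+y^{K+\ell}\bigr).
\]
\end{lemma}

\begin{proof}
The defining conditions persist when a coordinate is decreased. Put $u_i=0$ for $i>\rho$. The points with a given $u\in U$ form the box
\[
0\leq x_0\leq K+\ell-a\cdot u,\qquad a_iu_i\leq x_i\leq a_iu_i+a_i-1\quad(i\geq1).
\]
The top corner of each box has the stated degree, and summing over the boxes gives the formula.
\end{proof}

\begin{example}
For $a=(2,1)$, $\rho=K=2$ and $\ell=0$, there are four boxes, with top corners $(2,1,0)$, $(1,1,1)$, $(0,1,2)$ and $(0,3,0)$. The degree sequence is $(1,3,6,4)$.
\end{example}

We also need to know that the usual saddle-point upper bound for $|U|$ is sharp up to a polynomial factor. For $0<y<1$ put
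\[
\mu_a(y):=\frac{ay^a}{1-y^a}=-y\frac{d}{dy}\log(1-y^a).
\]

\begin{lemma}
\label{lem:count}
Let $a_1,\ldots,a_m$ be positive integers, $m\geq1$, and let $K\geq0$ be an integer with $K+\sum_i(a_i-1)\leq d$. Let $N$ be the number of $u\in\NN^m$ with $\sum_ia_iu_i\leq K$. Then
\[
\inf_{0<\zeta<1}\ \zeta^{-K}\prod_{i=1}^m\frac1{1-\zeta^{a_i}}\leq4(d+1)^2N.
\]
\end{lemma}

\begin{proof}
For $K=0$ the infimum is $1$. For $K\geq1$, choose $\zeta\in(0,1)$ with $\sum_i\mu_{a_i}(\zeta)=K$. Write
\[
\prod_i(1-y^{a_i})^{-1}=\sum_{j\geq0}N_jy^j,\qquad\sum_i\mu_{a_i}(y)=\sum_{l\geq1}\sigma_ly^l,
\]
so that $N=\sum_{j\leq K}N_j$ and $\sigma_l\leq A:=\sum_ia_i$. Put $w_j=N_j\zeta^j$ and $s_l=\sigma_l\zeta^l$. Then $\sum_ls_l=K$, and logarithmic differentiation gives Euler's recursion $jw_j=\sum_ls_lw_{j-l}$. Summing it over all $j$ shows that $\sum_j(j-K)w_j=0$. Summing it over $j>K$ shows that
\[
\sum_{j>K}(j-K)w_j=\sum_{i\leq K}w_i\sum_{l>K-i}s_l\leq N\zeta^K\,\frac{A\zeta}{1-\zeta}.
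\]
Consequently
\[
\sum_jw_j\leq w_K+\sum_j|j-K|\,w_j\leq N\zeta^K\Bigl(1+\frac{2A\zeta}{1-\zeta}\Bigr).
\]

It remains to bound $A\zeta/(1-\zeta)$. From $1-\zeta^{a_1}\leq a_1(1-\zeta)$ we get
\[
K\geq\mu_{a_1}(\zeta)\geq\frac{\zeta^{a_1}}{1-\zeta}\geq\frac1{1-\zeta}-a_1,
\]
so $1/(1-\zeta)\leq d+1$. Each index with $a_i=1$ contributes $\mu_1(\zeta)$ to $A\zeta/(1-\zeta)$, so together they contribute at most $K$. The remaining $a_i$ sum to at most $2(d-K)$. Hence $A\zeta/(1-\zeta)\leq K+2(d-K)(d+1)\leq2d(d+1)$, and $1+4d(d+1)\leq4(d+1)^2$.
\end{proof}

\section{Main result}
\label{sec:main}

Throughout this section, $M$ is a nonempty coloop-free matroid of rank $d$ and corank $r$, with $h$-vector $(h_0,\ldots,h_d)$. We abbreviate $\delta:=d+1$.

\begin{theorem}
\label{thm:main}
There is a pure order ideal $\cQ\subset\NN^r$ of degree $d$ such that
\[
\frac{h_k}{4(d+1)^6}\leq|\cQ_k|\leq(d+1)^4h_k\qquad\text{for }0\leq k\leq d.
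\]
It is a union of at most $d+1$ order ideals of the form $\cQ(a,\rho,K,\ell)$.
\end{theorem}

We fix a series tree of $M$ and a degree $k$. We shall construct one order ideal $\cQ^{(k)}=\cQ(a,\rho,K,\ell)$ that is large enough in degree $k$ (Proposition~\ref{prop:lower}) and not too large in any degree (Proposition~\ref{prop:upper}).

\subsection*{A random leaf}
Let $c_\omega$ be the coefficient of $y^k$ in $y^{K_\omega}f_\omega$. By~\eqref{eq:leaves} these numbers sum to $h_k$. So there is an integer $K$ with $0\leq K\leq k$ and
\[
h^*:=\sum_{\omega\colon K_\omega=K}c_\omega\geq h_k/\delta.
\]
Choose a leaf with $K_\omega=K$ at random, with probability $\pi(\omega)=c_\omega/h^*$. For an internal node $v$, let $p_v$ (respectively $q_v$) be the probability that the path to $\omega$ passes through $v$ and turns left (respectively right) there. Taking expectations in the identities satisfied by each path gives
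\begin{equation}
\label{eq:moments}
\sum_vp_v=r,\qquad\sum_va_vq_v=K,\qquad\sum_v(a_v-1)p_v=d-K.
\end{equation}
By the chain rule, the entropy $\cH:=-\sum_\omega\pi(\omega)\log\pi(\omega)$ equals $\sum_vS_v$, where
\begin{equation}
\label{eq:entropy}
\begin{aligned}
S_v&:=(p_v+q_v)\log(p_v+q_v)-p_v\log p_v-q_v\log q_v\\
&\phantom{:}=\inf_{0<\xi<1}\bigl(-q_v\log\xi-p_v\log(1-\xi)\bigr).
\end{aligned}
\end{equation}

For $y>0$ we define
\[
B(y):=\sum_vp_v\log[a_v]_y,\qquad\Phi(y):=\sum_v\phi_v(y),
\]
where
\[
\phi_v(y):=\inf\Bigl\{q_v\log\frac{y^{a_v}}{\xi}-p_v\log(1-\xi)\colon0<\xi<1,\ \xi\leq y^{a_v}\Bigr\}\geq0.
\]
From~\eqref{eq:moments} and~\eqref{eq:entropy} we obtain
\begin{gather}
B(y)=(d-K)\log y+B(1/y),\label{eq:Bsym}\\
\Phi(y)\geq\cH+K\log y,\quad\text{with equality for }y\geq1.\label{eq:Philinear}
\end{gather}
The function in~\eqref{eq:entropy} is convex in $\xi$. Hence, for $0<y<1$, we have $\phi_v(y)=-p_v\log(1-y^{a_v})$ when $p_v\mu_{a_v}(y)\leq a_vq_v$, and $\phi_v(y)=S_v+a_vq_v\log y$ otherwise. It follows that
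\begin{equation}
\label{eq:Phider}
\lim_{y\to0}\Phi(y)=0,\qquad y\,\Phi'(y)=\sum_v\min\{p_v\mu_{a_v}(y),\,a_vq_v\}\quad(0<y<1).
\end{equation}

The next proposition bounds $h_k$ from above and $Z_M$ from below in terms of these data.

\begin{proposition}
\label{prop:gibbs}
For all $y>0$,
\[
\log h^*\leq\cH+B(y)-(k-K)\log y\qquad\text{and}\qquad B(y)+\Phi(y)\leq\log Z_M(y).
\]
\end{proposition}

\begin{proof}
We have $\log h^*=\cH+\sum_\omega\pi(\omega)\log c_\omega$ and $c_\omega\leq y^{K-k}f_\omega(y)$. Since $B(y)$ is the expectation of $\log f_\omega(y)$, the first inequality follows.

For the second, put $\xi_v:=y^{a_v}Z_{M_v/P_v}(y)/Z_{M_v}(y)$ if $v$ has a right child, and $\xi_v:=0$ otherwise. By Lemma~\ref{lem:series}, $\xi_v<1$ and $\xi_v\leq y^{a_v}$. By the same lemma, passing from $v$ to its left child divides the value of the $h$-polynomial by $[a_v]_y/(1-\xi_v)$. Passing to its right child divides it by $y^{a_v}/\xi_v$. At a leaf the value is $1$. Taking logarithms along the random path and averaging, we find
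\[
\log Z_M(y)=B(y)+\sum_v\Bigl(q_v\log\frac{y^{a_v}}{\xi_v}-p_v\log(1-\xi_v)\Bigr).
\]
Here the summand of a node without a right child is $0$, which equals $\phi_v(y)$ because $q_v=0$. Every other summand is at least $\phi_v(y)$ by definition.
\end{proof}

\subsection*{Compression}
List the internal nodes in order of nonincreasing $a_v$. Tile $(0,r]$ accordingly by consecutive intervals $I_v$ of length $p_v$, open on the left and closed on the right. Let $\alpha\colon(0,r]\to\{1,\ldots,\delta\}$ be the nonincreasing function that equals $a_v$ on $I_v$. For integers $0\leq t\leq r$ and for $0<y<1$, put
\[
L_t(y):=-\int_0^t\log\bigl(1-y^{\alpha(s)}\bigr)\,ds,\qquad E_t:=\inf_{0<\zeta<1}\bigl(L_t(\zeta)-K\log\zeta\bigr).
\]
Clearly $E_0=0$. Taking $\xi=\zeta^{a_v}$ in~\eqref{eq:entropy} shows that $E_r\geq\cH$. Let $\rho$ be the largest integer in $\{0,\ldots,r-1\}$ with $E_\rho\leq\cH$. Then
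\begin{equation}
\label{eq:rho}
E_\rho\leq\cH\leq E_{\rho+1}.
\end{equation}
Thus we concentrate the available entropy on the variables with the longest steps. The next proposition says that this choice is economical for all $y$ simultaneously.

\begin{proposition}
\label{prop:compress}
For $0<y\leq1$,
\[
\inf_{0<\zeta<y}\bigl(L_\rho(\zeta)+K\log(y/\zeta)\bigr)\leq\Phi(y).
\]
\end{proposition}

\begin{proof}
If $\rho=0$ or $K=0$, the left side is $0$. Otherwise the infimum defining $E_\rho$ is attained at some $\zeta_0\in(0,1)$. By~\eqref{eq:rho} and~\eqref{eq:Philinear}, for every $y>0$,
\begin{equation}
\label{eq:linearrange}
L_\rho(\zeta_0)+K\log(y/\zeta_0)=E_\rho+K\log y\leq\Phi(y).
\end{equation}
This proves the claim for $y>\zeta_0$. For $y\leq\zeta_0$ we let $\zeta$ tend to $y$, and it suffices to show that $G:=L_\rho-\Phi$ is nonpositive on $(0,\zeta_0]$. We know that $G(y)\to0$ as $y\to0$, and~\eqref{eq:linearrange} gives $G(\zeta_0)\leq0$.

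Let $b:=\alpha(\rho)$, and let $p'_v$ be the length of $I_v\cap(0,\rho]$. Then $p'_v=p_v$ if $a_v>b$, and $p'_v=0$ if $a_v<b$. By~\eqref{eq:Phider},
\begin{equation}
\label{eq:crossing}
\frac{y\,G'(y)}{\mu_b(y)}=\sum_v\max\Bigl\{p'_v\frac{\mu_{a_v}(y)}{\mu_b(y)}-\frac{a_vq_v}{\mu_b(y)},\ \ (p'_v-p_v)\frac{\mu_{a_v}(y)}{\mu_b(y)}\Bigr\}.
\end{equation}
Now
\[
y\frac{d}{dy}\log\mu_a(y)=\frac{a}{1-y^a}=\frac{1}{1-y}\cdot\frac{a}{[a]_y}
\]
is positive and increases with $a$. So $\mu_b$ is increasing in $y$, while $\mu_a/\mu_b$ is increasing for $a>b$ and decreasing for $a<b$. In each of the cases $a_v>b$, $a_v=b$ and $a_v<b$, both entries of the maximum in~\eqref{eq:crossing} are therefore nondecreasing in $y$.

It follows that $G'$ changes sign at most once, and only from negative to positive. Hence on $(0,\zeta_0]$ the function $G$ is at most the larger of its two endpoint values, and both are nonpositive.
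\end{proof}

\subsection*{The order ideal}
Put $a_i:=\alpha(i)$ for $1\leq i\leq r$. Since $\alpha$ is nonincreasing,
\begin{equation}
\label{eq:rounding}
\alpha(s)\geq a_i\ \text{ for }s\in(i-1,i],\qquad\alpha(s)\leq a_i\ \text{ for }s\in(i,r].
\end{equation}
Together with~\eqref{eq:moments}, this gives $\sum_{i=1}^r(a_i-1)\leq d-K$. Thus
\[
\ell:=d-K-\sum_{i=1}^{r-1}(a_i-1)
\]
is a nonnegative integer. We define
\[
\cQ^{(k)}:=\cQ\bigl((a_1,\ldots,a_{r-1}),\rho,K,\ell\bigr).
\]
By Lemma~\ref{lem:piece}, it is a pure order ideal of degree $d$ in $\NN^r$. As before, $U$ denotes its weighted simplex.

For $0<y\leq1$, the quantity $\log[a]_y$ increases with $a$, and it lies in $[0,\log\delta]$ when $a\leq\delta$. Since $B(y)=\int_0^r\log[\alpha(s)]_y\,ds$, the bounds~\eqref{eq:rounding} yield
\begin{equation}
\label{eq:box}
\prod_{i=1}^{r-1}[a_i]_y\leq e^{B(y)}\leq\delta\prod_{i=1}^{r-1}[a_i]_y\qquad(0<y\leq1).
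\end{equation}

\begin{proposition}
\label{prop:lower}
$|\cQ^{(k)}_k|\geq h_k/(4\delta^6)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:rounding}, $L_{\rho+1}(\zeta)\leq-\sum_{i\leq\rho+1}\log(1-\zeta^{a_i})$. Apply Lemma~\ref{lem:count} to $a_1,\ldots,a_{\rho+1}$. The number $N$ in that lemma is at most $\delta|U|$, because the last coordinate takes at most $K+1\leq\delta$ values. With~\eqref{eq:rho} we obtain
\[
e^{\cH}\leq e^{E_{\rho+1}}\leq4\delta^3|U|.
\]

Let $f(y):=[\ell+1]_y\prod_{i=1}^{r-1}[a_i]_y$, a palindromic polynomial of degree $d-K$. By~\eqref{eq:box}, $e^{B(y)}\leq\delta f(y)$ for $y\leq1$. By~\eqref{eq:Bsym}, this inequality extends to all $y>0$.

Let $c$ be the coefficient of $y^{k-K}$ in $f$, and note that $0\leq k-K\leq d-K$. By~\eqref{eq:largest} we can choose $y>0$ with $f(y)\leq\delta c\,y^{k-K}$. The first inequality of Proposition~\ref{prop:gibbs} then gives
\[
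h_k\leq\delta h^*\leq\delta\,e^{\cH}e^{B(y)}y^{K-k}\leq4\delta^6|U|\,c.
\]
Finally, by Lemma~\ref{lem:piece}, the polynomial $Z_{\cQ^{(k)}}$ is coefficientwise at least $|U|\,y^Kf(y)$. Hence $|U|\,c\leq|\cQ^{(k)}_k|$.
\end{proof}

\begin{proposition}
\label{prop:upper}
For all $y>0$ we have $Z_{\cQ^{(k)}}(y)\leq\delta^2Z_M(y)$. Consequently $|\cQ^{(k)}_j|\leq\delta^3h_j$ for $0\leq j\leq d$.
\end{proposition}

\begin{proof}
Let $0<\zeta<y\leq1$. When $\rho\geq1$, the last coordinate of $u\in U$ takes at most $\delta$ values. Using the second half of~\eqref{eq:rounding}, we get
\[
\sum_{u\in U}y^{a\cdot u}\leq\Bigl(\frac y\zeta\Bigr)^K\sum_{u\in U}\zeta^{a\cdot u}\leq\Bigl(\frac y\zeta\Bigr)^K\delta\prod_{i=1}^{\rho-1}\frac1{1-\zeta^{a_i}}\leq\delta\Bigl(\frac y\zeta\Bigr)^Ke^{L_\rho(\zeta)}.
\]
The same bound is trivial when $\rho=0$. By Proposition~\ref{prop:compress},
\begin{equation}
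\label{eq:base}
\sum_{u\in U}y^{a\cdot u}\leq\delta\,e^{\Phi(y)}\qquad(0<y\leq1).
\end{equation}

We now estimate the formula of Lemma~\ref{lem:piece}. For $y\leq1$, the summand of $u$ is at most $\delta y^{a\cdot u}$. So~\eqref{eq:box} and~\eqref{eq:base} give
\[
Z_{\cQ^{(k)}}(y)\leq\delta^2e^{B(y)+\Phi(y)}.
\]
For $y\geq1$, the summand of $u$ is at most $\delta y^{K+\ell}$, and $|U|\leq\delta e^{\Phi(1)}$ by~\eqref{eq:base}. Moreover, by~\eqref{eq:box} and~\eqref{eq:Bsym},
\[
\prod_{i=1}^{r-1}[a_i]_y=y^{d-K-\ell}\prod_{i=1}^{r-1}[a_i]_{1/y}\leq y^{-\ell}e^{B(y)}.
\]
Since $\Phi(y)=\Phi(1)+K\log y$ by~\eqref{eq:Philinear}, we again find $Z_{\cQ^{(k)}}(y)\leq\delta^2e^{B(y)+\Phi(y)}$. In both cases the first claim follows from the second inequality of Proposition~\ref{prop:gibbs}.

Given $j$, Theorem~\ref{thm:logconcave} and~\eqref{eq:largest} provide $y>0$ with $Z_M(y)\leq\delta h_jy^j$. For this $y$ we have $|\cQ^{(k)}_j|\,y^j\leq Z_{\cQ^{(k)}}(y)\leq\delta^3h_jy^j$.
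\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cQ:=\cQ^{(0)}\cup\cdots\cup\cQ^{(d)}$. A union of pure order ideals of degree $d$ is again pure of degree $d$. The lower bound follows from Proposition~\ref{prop:lower}. The upper bound follows by summing Proposition~\ref{prop:upper} over the $\delta$ pieces.
\end{proof}

\section{Connection with power ideals and Stanley--Reisner theory}
\label{sec:SR}

Let $V$ be a configuration of $r+d$ nonzero vectors spanning an $r$-dimensional space over a field of characteristic zero. The quotient by its power ideal has Hilbert series $Z_M$, where $M$ is dual to the matroid of $V$ (see~\cite{AP10} and~\cite[Theorem 2.2]{Sar18}). For the generic representations of transversal matroids, this quotient is a monomial level algebra~\cite{Sar18}. Theorem~\ref{thm:main} gives a substitute for arbitrary $V$.

\begin{corollary}
There is a monomial level quotient of the same polynomial ring, with socle degree $d$, whose Hilbert function agrees with that of the power algebra of $V$ up to a factor of at most $4(d+1)^6$ in every degree.
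\end{corollary}

\begin{proof}
Take the quotient by all monomials outside the order ideal of Theorem~\ref{thm:main}.
\end{proof}

A natural way to refute Stanley's conjecture would be to find an inequality that holds for pure order ideals and fails for some matroid. For a large class of inequalities this is now ruled out, because the polynomial factor disappears on passing to direct sums.

\begin{corollary}
\label{cor:transfer}
Let $y_1,\ldots,y_s>0$. Let $\Theta\colon\RR^{s+3}\to\RR$ be continuous, with $\Theta(\lambda x)=\lambda\Theta(x)$ for $\lambda>0$. Suppose that
\[
\Theta\bigl(d,r,\log|\cQ_d|,\log Z_\cQ(y_1),\ldots,\log Z_\cQ(y_s)\bigr)\leq0
\]
for all $d,r$ and all nonempty pure order ideals $\cQ\subset\NN^r$ of degree $d$. Then every coloop-free matroid $M$ of rank $d$ and corank $r$ satisfies
\[
\Theta\bigl(d,r,\log h_d,\log Z_M(y_1),\ldots,\log Z_M(y_s)\bigr)\leq0.
\]
\end{corollary}

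\begin{proof}
We may assume that $M$ is nonempty. The direct sum of $m$ copies of $M$ has rank $md$, corank $mr$ and $h$-polynomial $Z_M^m$. The order ideal $\cQ$ that Theorem~\ref{thm:main} attaches to it satisfies
\[
\log|\cQ_{md}|=m\log h_d+O(\log m),\qquad\log Z_\cQ(y_i)=m\log Z_M(y_i)+O(\log m).
\]
Apply the hypothesis to $\cQ$, divide by $m$, and let $m\to\infty$.
\end{proof}

\begin{remark}
\label{rem:cyclic}
Theorem~\ref{thm:main} does not follow from levelness, log-concavity and the inequalities of Hibi and Hausel. Consider the boundary of the cyclic polytope of dimension $d=2m$ with $6m$ vertices. Its $h$-vector is symmetric, with $h_j=\binom{4m+j-1}{j}$ for $j\leq m$, and it has all of these properties. Here $h_d=1$ and $h_m=\frac45\binom{5m}{m}\geq\frac45\,5^m$.

A monomial of degree $2m$ has at most $4^m$ divisors of degree $m$, so every pure $O$-sequence $(h'_0,\ldots,h'_d)$ has $h'_m\leq4^mh'_d$. If $h'$ agrees with $h$ up to a factor $\lambda$ in each degree, then $\lambda^2\geq\frac45(5/4)^m$. So even among simplicial spheres, the best possible factor can be exponential in $d$.
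\end{remark}

\begin{remark}
We have not tried to optimize the exponents in Theorem~\ref{thm:main}. The method as it stands cannot reach equality: each $\cQ^{(k)}$ replaces the boxes of~\eqref{eq:leaves} by boxes of an averaged shape, and we do not control how different pieces overlap.

\noindent Can the factor in Theorem~\ref{thm:main} be replaced by an absolute constant?
\end{remark}

\end{document}
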